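# Optimal binary interactive coding without tree codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Zhang proved that every two-party protocol can be simulated over the binary channel at constant rate and in near-linear time, against the optimal fraction $1/6-\varepsilon$ of adversarial bit flips. We give a short, self-contained proof with the same guarantees. One halving recursion replaces their layered codes, their repeated boosting and the tree-intersection data structure. The only outside tools are an encoder for an ordinary block code and basic martingale inequalities.

## 1. Introduction

We give a new proof of the following theorem. Logarithms are to base 2.

**Theorem 1 (Gupta and Zhang [GZ23]).** *For every $\varepsilon>0$ and every binary protocol $\pi_0$ of length $n\ge2$, there is a private-coin binary protocol with fixed speaking order, fixed length $O_\varepsilon(n)$ and running time $\tilde O_\varepsilon(n)$ that has the following property. On all inputs, and against every adversary who flips at most a $1/6-\varepsilon$ fraction of the bits, both parties output the transcript of $\pi_0$, except with probability at most $\exp(-n/\log^4 n)$.*

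In particular, both parties learn the function that $\pi_0$ computes. The failure bound stated in [GZ23] is $\exp(-\varepsilon n/(40\log^4 n))$. The statement in their introduction says "erasures", but what they prove is the stronger statement for bit flips.

### Previous results

Schulman [S96] gave the first constant-rate scheme against adversarial errors, using tree codes. Braverman and Rao [BR11] reached resilience $1/4-\varepsilon$ over large alphabets and $1/8-\varepsilon$ over the binary alphabet. Following [BK12, BN13], Ghaffari and Haeupler [GH14] obtained the large-alphabet bound in near-linear time.

Over the binary alphabet, Efremenko, Gelles and Haeupler [EGH16] showed that $1/6$ cannot be exceeded. Efremenko, Kol and Saxena [EKS20] reached $5/39-\varepsilon$. Gupta and Zhang reached $1/6-\varepsilon$, first with communication quadratic in the input length [GZ22] and then as in Theorem 1.

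To my knowledge, [GZ23] contains the only previous proof of Theorem 1. It first develops *sensitive layered codes*, a strengthening of tree codes. On these it builds a doubly exponential time protocol, whose potential analysis has about twenty cases. It then proves a boosting theorem, based on a data structure from [GH14], and applies it four times.

Explicit asymptotically good tree codes are now known [DO26, W26], and those of [W26] can be decoded in near-linear time within a small constant radius. These results do not provide the sensitivity property that [GZ23] needs, and we do not use them.

### What is new

The new contribution is the proof, which has three independent steps.

1. **Exchanging one symbol (Section 3).** The constant $1/6$ is handled entirely inside a protocol of constant size. Its ingredients come from [GZ22, GZ23], which build on [EGH16]: the code with distances $1/2$ and $2/3$, randomized acceptance, asking or answering, confidences, and the form of the potential. The analysis is new. One inequality accounts for all the noise, and three short cases remain.

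2. **A halving recursion (Section 4).** This is the main new step. It gives interactive list decoding, a notion from [GHS14, BE14], at constant rate and in near-linear time without tree codes. The idea of simulating "find where our explored trees meet, then continue" is from [GH14], following [BK12]. There, each application loses a constant factor in rate, so constant rate required a tree-code scheme as the base case. We make the loss additive and summable over scales, so the base case can be a single round. For random noise, hierarchies of checks go back to [S92].

3. **A vote (Section 5).** We pass from lists to a unique answer as in [GH14], weighting votes by confidence as in [GZ23]. The code used for voting is never decoded.

The price of simplicity is a worse hidden constant: ours is triply exponential in $1/\varepsilon$.

## 2. Conventions

The adversary is computationally unbounded. It knows the inputs and all coins tossed so far, but not future coins.

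At the cost of a constant factor, assume that $n$ is a power of two and that the parties alternate in $\pi_0$, Alice first. Once the inputs are fixed, a protocol is a pair of *strategies*. Alice's strategy assigns her next bit to each binary string of even length, and Bob's does the same for odd length. We extend $\pi_0$ forever by zeros.

A string is *consistent* for a party if it follows that party's strategy at that party's turns. The strings consistent for both parties are exactly the prefixes of the noiseless run. Let $T$ be the first $n$ bits of the noiseless run of $\pi_0$.

As in [GH14], a query to a strategy of $\pi_0$ costs one step. The queried string is passed as a pointer to a node of a stored tree.

We use the following textbook fact.

**Fact (block codes).** *For every $\beta>0$ there is a finite alphabet $\Sigma$ with the following property. For every $N$ there is a map $C:\{0,1\}^{\le N}\to\Sigma^N$, computable in time $\tilde O_\beta(N)$, such that the images of distinct strings agree in at most $\beta N$ positions.*

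We call $\beta$ the *agreement* of $C$. For one construction, pad $u$ to $u10\cdots0$ of length $N+1$. Concatenate [F66] two Reed–Solomon codes and a greedily found code on $O_\beta(\log\log N)$ bits, each of constant rate and agreement at most $\beta/6$. Fast multipoint evaluation [GG13, Ch. 10] gives the time bound. The result has agreement at most $\beta/2$ and length at most $cN$, for an integer $c=c(\beta)$. Repeat it cyclically to length $cN$, and group the symbols $c$ at a time.

## 3. Exchanging one symbol

Suppose Alice holds $x\in[q]$ and Bob holds $y\in[q]$. Each will output a guess for the other's symbol, with a *confidence* in $[0,1]$. A party's *score* is its confidence if its guess is right, and minus its confidence otherwise.

**Lemma 2.** *For every $q$ and $\eta>0$ there is a binary protocol of fixed length and speaking order such that, on all inputs and against every adversary,*
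$$\mathbb E[\gamma+6\delta]\ge1-\eta .$$
*Here $\gamma$ is the smaller of the two scores and $\delta$ is the fraction of bits flipped.*

**Proof.** We describe Alice. Bob is symmetric, with the two coordinates of every pair exchanging roles.

**States.** Alice keeps a guess $g\in[q]$ and a counter $h\ge0$, initially $g=1$ and $h=0$. She changes them by *steps* $s\in\{-1,0,1\}$. Step $0$ increments $h$. A step $s\neq0$ decrements $h$ if $h>0$, and otherwise replaces $g$ by $g+s$, provided this lies in $[q]$. Her *standing* is
$$a=\begin{cases}h&\text{if }g=y,\\-h-|g-y|&\text{if }g\ne y.\end{cases}$$
Thus $a\ge0$ exactly when her guess is right. Every step changes $a$ by at most $1$, and the *correct step* $\operatorname{sgn}(y-g)$ raises $a$ by $1$. Let $b$ be Bob's standing.

The parties alternately send $K$ messages each. Alice then outputs $g$ with confidence $h/K$, and Bob does likewise. Hence $\gamma\ge\min(a,b)/K$.

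**Messages.** A message is a triple $(u,v,s)\in[q]^2\times\{-1,0,1\}$. To encode it, write three copies of the Hadamard codeword of the pair $(u,v)$, and complement the copy indexed by $s$. Two distinct messages are then at relative Hamming distance $2/3$ if they have the same pair, and $1/2$ otherwise.

Alice's *own pair* is $(x,g)$, and Bob's is $(\text{his guess},y)$. The *weight* of a message $m=(u,v,s)$ depends on its receiver:
$$w(m)=\begin{cases}1&\text{if $(u,v)$ is the receiver's own pair},\\ 1/2&\text{if it is another pair and }s=0,\\ 0&\text{otherwise}.\end{cases}$$
It follows that $w(m)+w(m')\le3\operatorname{dist}(m,m')$ whenever $m\ne m'$.

**Decoding.** Given the received word $r$, put
$$f(m)=\max\{0,\;w(m)-3\operatorname{dist}(r,m)\}.$$
By the triangle inequality, at most one message $m$ has $f(m)>0$. If there is one, the receiver *accepts* it with probability $f(m)/w(m)$. Otherwise nothing is accepted.

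Suppose the message sent is $m$, its weight is $w$, and a fraction $\alpha$ of its bits is flipped. Define $X=w$ if $m$ is accepted, $X=-w(m')$ if some $m'\ne m$ is accepted, and $X=0$ if nothing is accepted. Then, given $r$,
$$\mathbb E X\ge w-3\alpha. \tag{1}$$
Indeed, if $f(m')>0$ for some $m'\neq m$, then
$$\mathbb EX=3\operatorname{dist}(r,m')-w(m')\ge3\operatorname{dist}(m,m')-3\alpha-w(m')\ge w-3\alpha.$$
Otherwise $\mathbb EX=f(m)\ge w-3\alpha$.

**Replying.** To *propose* is to send one's own pair with $s=0$. Alice opens by proposing, and she proposes whenever she accepts nothing. If she accepts $(u,v,s)$, she acts as follows.

1. If $(u,v)=(x,g)$, she makes step $s$ and then proposes.
2. If $v\ne g$, she makes step $\operatorname{sgn}(v-g)$ with probability $1/2$. In either case she then proposes.
3. If $v=g$ and $u\ne x$, she sends the *correction* $(u,v,\operatorname{sgn}(x-u))$.

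Under rules 2 and 3 the accepted message has weight $1/2$, so $s=0$. Every message that Bob sends satisfies $s=\operatorname{sgn}(y-v)$, and it is a proposal exactly when $s=0$. So if Alice accepts the message that Bob really sent, then:

- **(i)** any step she makes is the correct step;
- **(ii)** any correction she sends carries Bob's own pair, and so has weight $1$.

The same holds with the parties exchanged.

**Potential.** Let
$$\Psi=a+\min(b,0)+V.$$
Here $V$ is the weight of the message about to be sent, except that $V=1/2$ if that message is a proposal by Alice. After the last message, use the reply that would have been sent. Note that $V$ never exceeds the weight, and that $V\ge1/2$ for every proposal.

Let $\Psi'$ and $V'$ be the values after a message of weight $w$ has been processed. We claim that, conditioned on any outcome of the decoding,
$$\mathbb E[\Psi'-\Psi]\ge\tfrac12+X-w. \tag{2}$$

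*Case A: the receiver sends a correction.* The standings do not change. Either $X=1/2$ and $V'=1$ by (ii), or $X=-1/2$ and $V'\ge0$. So $V'\ge1/2+X$, while $V\le w$.

*Case B: the receiver is Bob, $b\ge0$, and he accepts the message sent and proposes.* His own pair is $(x,y)$. Rule 2 would require a proposal by Alice whose first coordinate is not $x$, which is impossible. So rule 1 applies, and the message is $(x,y,0)$, a proposal by Alice. Thus both own pairs are $(x,y)$, and $X=w=1$. The quantity $a+\min(b,0)$ is unchanged, and $V$ rises from $1/2$ to $1$.

*Case C: the receiver proposes in any other situation.* Since $V'\ge1/2$ and $V\le w$, it suffices that $a+\min(b,0)$ gains at least $X$ in expectation. A step is made with probability $|X|$. If $X<0$, the step loses at most $1$. If $X>0$, the step is correct by (i), and it gains $1$ because Case B is excluded.

**Summing.** By (1) and (2), given the history up to and including a received word, $\Psi$ gains at least $1/2-3\alpha$ in expectation. These lower bounds sum to $K(1-6\delta)$ over the $2K$ messages. Initially $\Psi\ge-2q$, and finally $\Psi\le a+1$. Therefore
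$$a\ge K(1-6\delta)-2q-1+Z,$$
where $Z$ is the sum of the gains minus their conditional expectations. Each gain lies in $[-2,2]$ and martingale differences are orthogonal, so $\mathbb E|Z|\le(\mathbb EZ^2)^{1/2}\le\sqrt{8K}$.

The argument did not use who speaks first, so it also applies to $b$, with the parties exchanged in $\Psi$. Hence
$$\mathbb E[\gamma+6\delta]\ge1-\frac{2q+1+2\sqrt{8K}}{K},$$
which is at least $1-\eta$ for a large enough $K=K(q,\eta)$. ∎

## 4. The halving recursion

In this section the parties communicate in *rounds*. In a round, each party submits a symbol, and an adversary decides which symbol each party receives. The round is *clean* if each receives what the other submitted.

**Lemma 3.** *For every $\eta\in(0,1)$ there are a constant $M$ and a finite alphabet such that every $\pi_0$ of length $n$ has an $n$-round simulation with the following properties.*

- *It runs in time $\tilde O_\eta(n)$.*
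- *Each party outputs a list of at most $M$ strings of length $n$, all consistent for that party.*
- *The probability that at least $\eta n$ rounds are clean and yet $T$ is missing from some list is at most $\exp(-n/\log^4(Mn))$.*

**Proof.** A *tree* is a finite, nonempty, prefix-closed set of binary strings. Its *size* is its number of edges. A *$d$-landmark* of a tree is a string whose length is a multiple of $d$ and which can be extended by $d$ more bits within the tree. These extensions use disjoint edges for distinct landmarks. Hence
$$\text{a tree of size at most $W$ has at most $W/d$ $d$-landmarks.} \tag{3}$$

Let $M=2^{j_0}$, where $j_0\ge16$ is a constant chosen below. For every protocol $P$ and every $j\ge j_0$ we define a procedure $\mathrm{Grow}_j(P)$. It takes $2^j/M$ rounds. Whatever the adversary does, it gives each party a tree of size at most $2^j$ whose strings are consistent for that party in $P$.

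The *progress* of a call is the length of the longest string in both trees. That string is necessarily a prefix of the noiseless run of $P$.

**The base case $\mathrm{Grow}_{j_0}(P)$.** In one round, each party submits the table of its strategy on strings of length less than $M$. This is a symbol of at most $2^M$ bits. Each party plays its own strategy against the table it receives for $M$ bits, and takes the resulting path as its tree. If the round is clean, the progress is $M$.

**The recursive case $\mathrm{Grow}_{j+1}(P)$.** Put
$$W=2^j,\qquad m=j^2,\qquad d=2\lceil W/j^2\rceil,\qquad k=\lceil W/j^4\rceil,$$
and let $C$ be a block code of length $W$ and agreement $1/8$.

1. Run $\mathrm{Grow}_j(P)$. Alice obtains a tree $A$ and Bob obtains a tree $B$.

2. By (3), each tree has at most $m/2$ $d$-landmarks. Alice lists hers as $u_1,\dots,u_m$ and Bob lists his as $v_1,\dots,v_m$, both filling the remaining places with the empty string. Alice draws $k$ independent uniform positions in $[W]$. These private data define the following protocol $P'$.

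   > *Preamble.* For each drawn position $r$, Alice sends the record $(r;\,C(u_1)_r,\dots,C(u_m)_r)$. Bob calls a pair $(i,i')$ *alive* if, in every record, the $i$th code symbol equals $C(v_{i'})_r$. He names an alive pair with $|v_{i'}|$ as large as possible, or $(1,1)$ if no pair is alive.
   >
   > *Continuation.* After a preamble naming $(i,i')$, Alice plays $P$ as if the transcript so far were $u_i$, and Bob plays $P$ as if it were $v_{i'}$.

   The preamble is written as an alternating protocol of a fixed even length $\ell$, in which the idle party sends zeros. Ill-formed fields are read as a default value. All $u_i$ and $v_{i'}$ have even length, so the turns match.

3. Run $\mathrm{Grow}_j(P')$, obtaining trees $A'$ and $B'$.

4. For each string $\sigma z\in A'$, where $\sigma$ is a complete preamble naming some $(i,i')$, Alice adds $u_iz$ to $A$. Likewise, for each such string in $B'$, Bob adds $v_{i'}z$ to $B$. They output the enlarged trees.

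The outputs are prefix-closed, are consistent for their owners, and have size at most $2W$, as required. Also $\ell=O(k(j+m))=O(W/j^2)$. So $2d+\ell\le cW/j^2$ for an absolute constant $c$.

**Progress adds up.** Say that the call has a *collision* if some $u_i\ne v_{i'}$ have codewords that agree at all $k$ drawn positions. The landmarks are fixed before the positions are drawn. So, given the past, a collision has probability at most
$$m^2\,8^{-k}\le j^4e^{-2W/j^4}. \tag{4}$$

Let $p_1$ and $p_2$ be the progress of steps 1 and 3, and let $p$ be that of the whole call. We claim that
$$p\ge p_1+p_2-cW/j^2-W\cdot\mathbf 1[\text{collision}]. \tag{5}$$
Since $p\ge p_1$ and $p_2\le W$, this holds if there is a collision or if $p_2<\ell$. Assume neither.

The trees of step 1 share a string of length $p_1$. So the two lists of step 2 share a string of length at least $p_1-2d$, either a landmark or the empty string. As there is no collision, the noiseless run of $P'$ names a pair with $u_i=v_{i'}$ and $|u_i|\ge p_1-2d$. Both $A'$ and $B'$ contain the first $p_2$ bits of that run. Thus in step 4 both parties add the same string, of length at least $(p_1-2d)+(p_2-\ell)$. This proves (5).

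**The simulation.** Let $L=Mn=2^J$. The parties run $\mathrm{Grow}_J(\pi_0)$, which takes $n$ rounds. Each outputs those $n$-landmarks of its tree that have length $n$. By (3), there are at most $M$ of them. If the progress is at least $2n$, both lists contain $T$.

For each $j$, the values $W=2^j$ of all calls to $\mathrm{Grow}_{j+1}$ sum to at most $L$. Let $Y$ be the sum of $W$ over all calls, at all levels, that have a collision. Unrolling (5) gives
$$\text{progress}\;\ge\;M\cdot\#\{\text{clean rounds}\}-cL\sum_{j\ge j_0}j^{-2}-Y. \tag{6}$$

Put $\rho_j=j^4\exp(-2^j/j^4)$. Choose $j_0$, depending only on $\eta$, so large that
$$M\ge 8/\eta,\qquad c\sum_{j\ge j_0}j^{-2}\le\eta/4,\qquad\sum_{j\ge j_0}\rho_j\le\eta/4.$$
If at least $\eta n$ rounds are clean and $Y\le\eta L/2$, then (6) gives progress at least $\eta L/4\ge2n$.

To bound $Y$, let $\lambda=J^{-4}$, so that $\lambda W\le W/j^4$ in every call. By (4) and the inequality $e^t-1\le te^t$,
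$$\mathbb E\big[e^{\lambda W\mathbf 1[\text{collision}]}\mid\text{past}\big]\le1+j^4e^{-2W/j^4}\,\lambda We^{\lambda W}\le e^{\lambda W\rho_j}.$$
Multiplying over the calls, in the order in which they draw their positions, gives $\mathbb Ee^{\lambda Y}\le e^{\lambda\eta L/4}$. By Markov's inequality,
$$\Pr[Y>\eta L/2]\le e^{-\lambda\eta L/4}\le e^{-n/J^4},$$
which is the claimed bound.

**Running time.** A party accesses its strategy through *handles*. From the handle of a string it can compute its next bit and the handles of the two one-bit extensions. For $\pi_0$, a handle is a pointer. For $P'$ there are two kinds.

- Inside the preamble, a handle stores the current position, the partly read record or pair, and, for Bob, the set of pairs still alive. It is updated in time $\operatorname{poly}(J)$ by looking up stored codewords.
- After the preamble, the handle of $\sigma z$ is the $P$-handle of $u_iz$ for Alice, and of $v_{i'}z$ for Bob.

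Protocols are nested at most $J$ deep, so every handle operation takes time $\operatorname{poly}(J)$. A round needs $O(2^M)$ such operations.

Apart from its two subcalls, a call finds the landmarks, encodes them, computes their $P$-handles by walking down from the root, and merges the trees. This takes time $W\operatorname{poly}(J)$. Summing over the $n$ rounds and the at most $J$ levels gives $\tilde O_\eta(n)$. ∎

## 5. Proof of Theorem 1

We may assume $\varepsilon\le1/6$. Let $\eta=\varepsilon/2$, take $M$ from Lemma 3, and put $R=\lceil1/\eta\rceil$ and $N=Rn$. Let $C:\{0,1\}^{\le N}\to\Sigma^N$ be a block code of agreement $\eta/(RM)$.

**The protocol.** The parties run the simulation of Lemma 3 afresh in each of $R$ *phases*, for $N$ rounds in all. At any time, a party's *candidates* are the strings on its lists from completed phases. There are at most $RM$ of them.

Round $t$ is carried out by one run of Lemma 2. A party's input to this run consists of its symbol for Lemma 3 together with the set
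$$\{C(z)_t: z\text{ is one of its candidates}\}\subseteq\Sigma .$$
The number $q$ of possible inputs depends only on $\varepsilon$. Each party treats the first component of its guess as the symbol received in Lemma 3.

Let $S_t$ be the set in Alice's guess in round $t$, and let $c_t$ be her confidence. At the end she outputs a candidate $z$ that maximizes
$$\operatorname{vote}(z)=\sum_{t=1}^N c_t\,\mathbf 1[C(z)_t\in S_t].$$
If she has no candidate, her output is arbitrary. Bob does the same.

The speaking order and the length are fixed. The length is $O_\varepsilon(n)$ and the time is $\tilde O_\varepsilon(n)$.

**Two likely events.** Let $\gamma_t$ and $\delta_t$ be the quantities of Lemma 2 in round $t$. The variable $\gamma_t+6\delta_t$ lies in $[-1,7]$, and its mean given the earlier rounds is at least $1-\eta$. By the Azuma–Hoeffding inequality, these variables sum to at least $(1-2\eta)N$, except with probability $e^{-\eta^2N/32}$. The adversary's budget gives $\sum_t6\delta_t\le(1-12\eta)N$. So we may assume
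$$\sum_t\gamma_t\ge10\eta N. \tag{7}$$
We also assume that the bad event of Lemma 3 occurs in no phase.

**The transcript becomes a candidate.** Call round $t$ *good* if $\gamma_t>0$. In a good round both guesses are right, so the round is clean. By (7), there are at least $\eta N$ good rounds, so some phase has at least $\eta n$ of them.

Let $t_0$ be the last round of the first such phase. After round $t_0$, both parties have $T$ as a candidate. At most $\eta N+n\le2\eta N$ good rounds satisfy $t\le t_0$.

**The transcript wins the vote.** Let $z\ne T$ be a candidate of Alice. It is consistent for her, so it is not consistent for Bob, and it is never one of his candidates. By the choice of $C$, there are at most $\eta N$ rounds in which $C(z)_t$ belongs to the set that Bob submits. Call these rounds, and the good rounds with $t\le t_0$, *exceptional*. There are at most $3\eta N$ exceptional rounds.

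Let $D_t$ be the contribution of round $t$ to $\operatorname{vote}(T)-\operatorname{vote}(z)$. In a round that is not exceptional, $D_t\ge\gamma_t$:

- If Alice's guess is wrong, then $D_t\ge-c_t\ge\gamma_t$.
- If it is right and $t>t_0$, then $D_t=c_t\ge\gamma_t$.
- If it is right and $t\le t_0$, then the round is not good, so $D_t\ge0\ge\gamma_t$.

In an exceptional round, $D_t\ge-1\ge\gamma_t-2$. By (7),
$$\operatorname{vote}(T)-\operatorname{vote}(z)\ge10\eta N-6\eta N>0 .$$
So Alice outputs $T$, and by symmetry so does Bob.

**The failure probability.** We have shown that the protocol fails with probability at most
$$e^{-\eta^2N/32}+R\,e^{-n/\log^4(Mn)}.$$
Finally, apply the construction to $\pi_0$ padded to $\kappa$ times its length, for a constant $\kappa=\kappa(\varepsilon)$. Taking $\kappa$ large makes both exponents exceed any desired multiple of $n/\log^4n$, where $n\ge2$ is the original length. Since $n/\log^4n$ is bounded below by a positive constant, this also absorbs the factor $R+1$. The failure probability is then at most $\exp(-n/\log^4n)$. ∎
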